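\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\MM{{\mathcal M}}
\def\vep{\varepsilon}
\def\la{\lambda}
\def\ze{\zeta}
\def\de{\delta}
\def\sm{\setminus}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\hypdim}{hypdim}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Def}{Definition}

\begin{document}
\title{The boundary of the Tricorn has dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary of the Tricorn, and of every multicorn, is shown to have Hausdorff dimension two. The Misiurewicz parameters and the Collet--Eckmann parameters form subsets of it of dimension two and area zero.
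\end{abstract}

\maketitle

\section*{Introduction}

Fix $d \geq 2$ and consider the antiholomorphic polynomials
\[
f_c(z) = \bar z^d + c, \qquad c \in \C .
\]
The second iterate $g_c(z)=f_c^2(z) = (z^d+\bar c)^d + c$ is an ordinary polynomial. Write $K_c$ for its filled Julia set and $J_c$ for its Julia set. Both sets are completely invariant under $f_c$. The {\em multicorn} of degree $d$ is
\[
\MM_d = \{ c \in \C : 0 \in K_c \},
\]
and $\MM_2$ is the {\em Tricorn}. The differential $Df_c^n(z)$ is an $\R$-linear map which multiplies all lengths by the same factor, denoted $|Df_c^n(z)|$. A compact forward invariant set is {\em hyperbolic} if this factor grows exponentially with $n$, uniformly on the set.

\begin{Def}
A parameter $c \in \MM_d$ is {\em Collet--Eckmann} if there are $C,\gamma>0$ with $|Df_c^n(c)| \geq Ce^{\gamma n}$ for all $n \geq 0$. It is {\em Misiurewicz} if the closure of the orbit of $c$ is a hyperbolic set.
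\end{Def}

Every Misiurewicz parameter is Collet--Eckmann. Our main result gives the size of both classes.

\begin{Main} \label{main}
For every $d \geq 2$ the boundary of $\MM_d$ has Hausdorff dimension two. More precisely, the Misiurewicz parameters and the Collet--Eckmann parameters are subsets of $\partial\MM_d$ of Hausdorff dimension two and Lebesgue measure zero.
\end{Main}

The Tricorn was first studied by Crowe, Hasson, Rippon and Strain-Clark \cite{CHRS}, and J. Milnor \cite{Mi} found it as a model for configurations in the space of real cubic polynomials. It is connected, by S. Nakane \cite{Na}, but not path connected, by J. Hubbard and D. Schleicher \cite{HS}.

M. Shishikura proved in \cite{Sh} that the boundary of the Mandelbrot set has dimension two. This was extended to bifurcation loci of other holomorphic families by Tan Lei \cite{T2} and C. McMullen \cite{Mc}, and to strong bifurcation loci by T. Gauthier \cite{Ga}. On the side of measure, M. Aspenberg \cite{As} showed that Misiurewicz maps form a null set among rational maps of a given degree. These results concern holomorphic families. The maps $g_c$ fill a totally real plane in the family $(z^d+b)^d+a$, and the dimension or measure of a subset of $\C^2$ does not determine the size of its intersection with that plane.

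In fact the local form of Shishikura's theorem is false for multicorns. H. Inou and S. Mukherjee \cite{IM} found open sets in which $\partial\MM_d$ is a real analytic arc of parabolic parameters. In such a set the critical orbit bifurcates although no parameter is Misiurewicz, so the usual arguments based on Montel's theorem break down. The next theorem says that this does not happen near a Collet--Eckmann parameter. The {\em hyperbolic dimension} $\hypdim(g)$ of a polynomial $g$ is the supremum of the Hausdorff dimensions of its hyperbolic sets.

\begin{Main} \label{local}
Let $c_0 \in \MM_d$ be a Collet--Eckmann parameter and $U$ a neighborhood of $c_0$.
\begin{enumerate}
\item[(i)] The lower Lebesgue density of $\MM_d$ at $c_0$ is less than $1$. In particular $c_0 \in \partial\MM_d$.
\item[(ii)] For every $\vep>0$ there is a Misiurewicz parameter $c \in U$ with $\hypdim(g_c)>2-\vep$.
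\item[(iii)] The Misiurewicz parameters in $U$ have Hausdorff dimension two.
\end{enumerate}
\end{Main}

Let us deduce Theorem \ref{main}. By (i) and the Lebesgue density theorem, the Collet--Eckmann parameters form a null subset of $\partial\MM_d$. By (iii) it remains only to exhibit one of them. Put $\omega=e^{2\pi i/d}$ and let $c \neq 0$ solve $\bar c^{\,d}=(\omega-1)c$. Then $f_c(c)=\omega c$ is a fixed point, and
\[
|Df_c(\omega c)| = d|c|^{d-1}=d|\omega-1| \geq 4 .
\]
So $c$ is Misiurewicz.

Theorem \ref{local} also has a consequence for Julia sets. Hyperbolic dimension is lower semicontinuous (Lemma \ref{motion}). Hence (ii) and Baire's theorem show that $J_c$ has dimension two for a residual set of $c$ in the closure of the Misiurewicz parameters. We do not decide whether the whole of $\partial\MM_d$ has area zero.

Several ingredients come from the holomorphic theory. Large hyperbolic sets are supplied by \cite{Sh}, where it is also remarked that transversality could replace analyticity in passing from phase space to parameter space. Our proof of transversality adapts the transfer operator argument of G. Levin \cite{Le}. Proposition \ref{similar} is a phase-parameter similarity of the kind found by Tan Lei \cite{T1} and extended in \cite{RL} and \cite{JX}. Part (i) follows the scheme of \cite{As}, in which a small parameter disk is carried to a definite size and a fixed fraction of it is discarded. The rescaling of return maps in Section \ref{returns} is that of \cite{Mc}. For the Tricorn at $c=-2$, both this rescaling and transversality were established by H. Inou and T. Kawahira \cite{IK}.

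\section{Notation and known results}

We use the Euclidean metric. The disk of radius $r$ about $z$ is $B(z,r)$, and $\HD$ denotes Hausdorff dimension. From now on a Collet--Eckmann parameter $c_0$ is fixed, and we put
\[
f=f_{c_0}, \quad g=g_{c_0}, \quad K=K_{c_0}, \quad J=J_{c_0}, \quad z_n=f^n(c_0), \quad A_n=Df^n(c_0).
\]
Each $A_n$ is invertible, so $z_n \neq 0$ for all $n$. In particular $0$ is not periodic.

The critical values of $g$ are $z_0$ and $z_1$. Their orbits are bounded and the derivative grows exponentially along them. So they lie in $J$, and $g$ is a Collet--Eckmann polynomial in the usual sense. By complete invariance $0 \in J$. We need two facts about such polynomials. The first is due to J. Graczyk and S. Smirnov \cite{GS}, the second to F. Przytycki and S. Rohde \cite{PR}.

\begin{Thm} \label{CE}
Let $g$ be a Collet--Eckmann polynomial with Julia set $J$.
\begin{enumerate}
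\item[(a)] The map $g$ has no parabolic cycles and no Siegel disks.
\item[(b)] There are $\de>0$ and $D<\infty$ with the following property. For each $x \in J$ there are infinitely many $n$ such that $g^n$ has degree at most $D$ on the component of $g^{-n}(B(g^n(x),\de))$ containing $x$.
\end{enumerate}
\end{Thm}

Our $g$ has no attracting cycle in $\C$, since its critical values lie in $J$. By (a) and Sullivan's theorem, $K=J$. Thus $K$ has empty interior.

Next we record the stability of hyperbolic sets. Here $\|e\|$ is the supremum of $|e|$ on $V$.

\begin{Lem} \label{motion}
Let $G$ be holomorphic on an open set $V \subset \C$ and let $X \subset V$ be hyperbolic for $G$. There are $\eta_0,C>0$ such that for each holomorphic $e$ on $V$ with $\|e\|<\eta_0$ there is a homeomorphism $h_e$ from $X$ onto a hyperbolic set of $G+e$, satisfying $h_0=\operatorname{id}$, $(G+e)\circ h_e=h_e\circ G$ and
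\[
|h_e(x)-h_{e'}(x)| \leq C\|e-e'\|.
\]
Moreover, for each $\theta \in (0,1)$ there are $\eta_\theta,C_\theta>0$ such that $\|e\|<\eta_\theta$ implies
\[
|x-x'| \leq C_\theta |h_e(x)-h_e(x')|^{\theta} \qquad \text{for all } x,x' \in X.
\]
In that case $\HD(h_e(X)) \geq \theta \HD(X)$.
\end{Lem}

This is Property (1.2) and Lemma 3.1 of \cite{Sh}, whose proofs involve only a neighborhood of $X$. The point $h_e(x)$ is a uniform limit of compositions of inverse branches, so it is bounded and holomorphic in $e$. The first inequality is then Cauchy's estimate. The second comes from the H\"older continuity of the holomorphic motion $t \mapsto h_{te}$.

Finally, let $P_\la(w)=w^d+\la$ be the holomorphic unicritical family.

\begin{Thm}[Shishikura] \label{shi}
For every $\vep>0$ there is $\la_* \in \C$ such that $\hypdim(P_{\la_*})>2-\vep$ and an iterate of $P_{\la_*}$ maps $0$ to a repelling periodic point.
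\end{Thm}

For $d=2$ this is stated in the proof of Corollary 3(ii) of \cite{Sh}, and the deduction is the same for all $d$ (see also Section 5 of \cite{Mc}). Theorem 2 of \cite{Sh} applies to any rational map with a parabolic fixed point whose immediate basin contains only one critical point. It gives $\la$ such that $P_\la$ has an indifferent fixed point and hyperbolic dimension above $2-\vep$. The latter condition is open, and such a $\la$ is a limit of parameters for which $0$ falls on a repelling cycle.

\section{Transversality}

Define the $\R$-linear maps
\[
L_n=\sum_{k=0}^{n}A_k^{-1}, \qquad L=\sum_{k=0}^{\infty}A_k^{-1}.
\]
The series converges by the Collet--Eckmann condition. Since $f_c=f+(c-c_0)$, the chain rule shows that the differential of $c \mapsto f_c^n(c)$ at $c_0$ is
\begin{equation} \label{chain}
\sum_{k=0}^n Df^{n-k}(z_k) = A_nL_n .
\end{equation}
For a holomorphic family $L$ would be a complex number. Here it is a sum of conformal and anticonformal terms, so it might have rank one without being zero. We must exclude both degeneracies.

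\begin{Prop} \label{transv}
The map $L$ is invertible.
\end{Prop}

\begin{proof}
Suppose not. Then there is $a_0 \neq 0$ with $\re(a_0Lv)=0$ for all $v \in \C$. Define $a_n \in \C$ by
\[
\re(a_nv)=\re(a_0A_n^{-1}v), \qquad v \in \C.
\]
Then $\sum|a_n|<\infty$ and $\sum_{n \geq 0}a_n=0$. Put $p(z)=z^d$. Since $Df(z)v=\overline{p'(z)v}$, we have
\begin{equation} \label{rec}
a_n=\bar a_{n+1}\,p'(z_n).
\end{equation}

On the basin of infinity $\Omega=\C \sm K$ consider
\[
Q(z)=\sum_{n \geq 0}\frac{a_n}{z-z_n}, \qquad
TQ(w)=\overline{\sum_{f(z)=w}\frac{Q(z)}{p'(z)^2}} .
\]
The function $Q$ is holomorphic on $\Omega$ and integrable on bounded subsets of $\Omega$. For $x \neq 0$ and $u \neq 0,x^d$, the residues of $1/\bigl((z-x)p'(z)(p(z)-u)\bigr)$ add up to zero, which gives
\[
\sum_{p(z)=u}\frac{1}{(z-x)p'(z)^2}=\frac{1}{p'(x)}\Bigl(\frac{1}{u-x^d}-\frac1u\Bigr).
\]
Apply this with $x=z_n$ and $u=\overline{w-c_0}$, and use (\ref{rec}). We obtain
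\[
TQ(w)=\sum_{n \geq 0}a_{n+1}\Bigl(\frac{1}{w-z_{n+1}}-\frac{1}{w-c_0}\Bigr)
=Q(w)-\frac{\sum_{n \geq 0}a_n}{w-c_0}=Q(w).
\]

Let $B$ be a disk about $0$, so large that $K \subset f^{-1}(B) \Subset B$. The area distortion of $f$ is $|p'|^2$, and therefore
\[
\int_{B \cap \Omega}|Q| = \int_{B \cap \Omega}|TQ| \leq \int_{f^{-1}(B) \cap \Omega}|Q| <\infty .
\]
Hence $Q$ vanishes on the open set $B \sm \overline{f^{-1}(B)}$. As $\Omega$ is connected, $Q$ vanishes identically. Expanding $Q$ at infinity, we see that the measure $\mu=\sum a_n\de_{z_n}$ annihilates all polynomials.

The set $K$ has empty interior and connected complement. By Mergelyan's theorem (\cite{Ru}, Theorem 20.5) the polynomials are dense in $C(K)$, so $\mu=0$. On the other hand $z_n \neq c_0$ for $n \geq 1$, because the only preimage of $c_0$ is $0$. Thus $\mu(\{c_0\})=a_0 \neq 0$, a contradiction.
\end{proof}

\begin{Rem}
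The map $L$ need not be conformal. For $d=2$ and $c_0=-2$ one finds $Lv=(14v-4\bar v)/15$, in agreement with the computation in \cite{IK}.
\end{Rem}

\section{Distortion and the large scale}

In this section we compare small disks about $c_0$ in the parameter plane with small disks about $c_0$ in the dynamical plane. We first select the times at which the latter reach a definite size.

By Theorem \ref{CE}(b) there are even integers $n_j \to \infty$ such that $f^{n_j}$ has degree at most $D$ on the component $W_j$ of $f^{-n_j}(B(z_{n_j},\de))$ containing $c_0$. By the maximum principle $W_j$ is simply connected. Let $\phi_j:\D \to W_j$ be conformal with $\phi_j(0)=c_0$, and put $r_j=|\phi_j'(0)|$. The Schwarz lemma gives $r_j \leq \de/|A_{n_j}|$, so $r_j \to 0$. By Koebe's theorem $B(c_0,r_j/4) \subset W_j$. Define
\[
F_j(\ze)=f^{n_j}(c_0+r_j\ze), \qquad |\ze|<1/4.
\]

\begin{Lem} \label{limit}
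A subsequence of $F_j$ converges locally uniformly to a non-constant holomorphic function $F$ with $F(0) \in J$.
\end{Lem}

\begin{proof}
We have $F_j=z_{n_j}+\de\,B_j\circ\psi_j$, where $\psi_j(\ze)=\phi_j^{-1}(c_0+r_j\ze)$ and $B_j$ is a Blaschke product of degree at most $D$ with $B_j(0)=0$. Pass to a subsequence along which $z_{n_j}$, $\psi_j$ and $B_j$ converge. The limit of $z_{n_j}$ lies in $J$. The limit of $\psi_j$ is univalent, since $|\psi_j'(0)|=1$. The limit of $B_j$ is a finite Blaschke product vanishing at $0$, so it is not constant.
\end{proof}

We keep only this subsequence, and set
\[
Z=\{\ze : |\ze|<1/8,\ F'(\ze) \neq 0\}.
\]
This is a disk with finitely many points removed. The next lemma shows that over $Z$ the expansion is never much weaker than along the critical orbit.

\begin{Lem}[Distortion Lemma] \label{dist}
For each compact $Z' \subset Z$ there is $\kappa>0$ such that, for all large $j$,
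\[
|Df^k(c_0+r_j\ze)| \geq \kappa|A_k| \qquad \text{for } \ze \in Z' \text{ and } 0 \leq k \leq n_j .
\]
\end{Lem}

\begin{proof}
Write $n=n_j$ and $x=c_0+r_j\ze$. The domain $f^k(W_j)$ is a component of the preimage of a disk under $f^{n-k}$, so it is simply connected. Let $\rho_k$ be the density of its hyperbolic metric, normalized as the inverse of the conformal radius. Then $\rho_0(c_0)=1/r_j$ and $\rho_n \geq 1/\de$. The Schwarz--Pick lemma, which holds for antiholomorphic maps as well, gives
\[
\rho_k(z_k)|A_k| \leq \frac{1}{r_j}, \qquad
\rho_k(f^k(x))|Df^k(x)| \geq \rho_n(f^n(x))|Df^n(x)| \geq \frac{|F_j'(\ze)|}{\de r_j}.
\]
Since $|\ze|<1/8$, the hyperbolic distance from $x$ to $c_0$ in $W_j$ is bounded by an absolute constant. The same is then true of the distance from $f^k(x)$ to $z_k$ in $f^k(W_j)$. By Koebe's distortion theorem, $\rho_k(f^k(x)) \leq C\rho_k(z_k)$ with $C$ absolute. Together these inequalities yield
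\[
|Df^k(x)| \geq \frac{|F_j'(\ze)|}{C\de}\,|A_k| .
\]
For large $j$, the function $|F_j'|$ is bounded below on $Z'$ by a positive constant.
\end{proof}

We can now let the parameter move.

\begin{Prop} \label{similar}
Write $c=c_0+r_j\tau$. As $j \to \infty$,
\[
f_c^{n_j}(c+r_j\ze) \longrightarrow F(L\tau+\ze)
\]
locally uniformly on $\{(\tau,\ze) \in \C^2 : L\tau+\ze \in Z\}$.
\end{Prop}

\begin{proof}
Fix $\ze_* \in Z$ and $M \geq 1$. Choose $\rho>0$ so that $B(\ze_*,5\rho) \subset Z$ and $F$ is injective on this disk. It suffices to prove uniform convergence on the set
\[
|\tau| \leq M, \qquad |L\tau+\ze-\ze_*|<\rho .
\]
For large $j$ the map $F_j$ is injective on $B(\ze_*,4\rho)$. Hence so are the maps
\[
u_k(\xi)=f^k(c_0+r_j\xi), \qquad 0 \leq k \leq n_j,
\]
each of which is holomorphic or antiholomorphic. By Lemma \ref{dist}, on this disk $|Du_k| \geq \kappa r_j|A_k|$.

Put $t_k=5M/(\kappa|A_k|)$. Given $\vep \in (0,\rho)$, choose $N$ with
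\[
M\|L-L_N\|<\vep/3, \qquad \sum_{k>N}t_k<\vep/3 .
\]
Let $y_k=f_c^k(c+r_j\ze)$. We claim that for large $j$ there are points $\xi_N,\dots,\xi_{n_j}$ such that
\begin{equation} \label{shadow}
y_k=u_k(\xi_k), \qquad |\xi_k-(L\tau+\ze)|<\frac{2\vep}{3}+\sum_{N<i \leq k}t_i .
\end{equation}

By (\ref{chain}) we have $y_N=z_N+r_jA_N(L_N\tau+\ze)+O(r_j^2)$. Since $f^N$ is a local diffeomorphism at $c_0$, it follows that $y_N=u_N(\xi_N)$ with $\xi_N=L_N\tau+\ze+O(r_j)$. This is (\ref{shadow}) for $k=N$, once $j$ is large.

Suppose (\ref{shadow}) holds for some $k<n_j$. Then $B(\xi_k,t_{k+1}) \subset B(\ze_*,3\rho)$ and
\[
y_{k+1}=f(y_k)+r_j\tau=u_{k+1}(\xi_k)+r_j\tau .
\]
By Koebe's one-quarter theorem, the image of $B(\xi_k,t_{k+1})$ under $u_{k+1}$ contains the disk about $u_{k+1}(\xi_k)$ of radius
\[
\tfrac14\,t_{k+1}\,\kappa r_j|A_{k+1}|=\tfrac54 Mr_j>|r_j\tau| .
\]
So $y_{k+1}=u_{k+1}(\xi_{k+1})$ for some $\xi_{k+1} \in B(\xi_k,t_{k+1})$, and the claim is proved.

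Taking $k=n_j$ we get $y_{n_j}=F_j(\xi)$ with $|\xi-(L\tau+\ze)|<\vep$. Now $F_j \to F$ uniformly on $B(\ze_*,2\rho)$, and $\vep$ was arbitrary.
\end{proof}

For $m \geq 0$, and again with $c=c_0+r_j\tau$, put
\begin{equation} \label{H}
H=f^m\circ F, \qquad H_j(\tau,\ze)=f_c^{n_j+m}(c+r_j\ze).
\end{equation}
For fixed $m$, Proposition \ref{similar} gives $H_j(\tau,\ze) \to H(L\tau+\ze)$ locally uniformly. The following consequence of transversality will take the place of Montel's theorem.

\begin{Cor} \label{hit}
Let $x \in J$. There are $m \geq 0$, of either prescribed parity, and $\tau_* \in L^{-1}(Z)$ such that $\tau \mapsto H(L\tau)-x$ has an isolated zero of non-zero index at $\tau_*$.
\end{Cor}

\begin{proof}
The set $F(B(0,1/8))$ is a neighborhood of a point of $J$. The backward orbit of $x$ under $g$ is dense in the perfect set $J$, so it has infinitely many points in this neighborhood. One of them lies in $F(Z)$. Hence $H(\ze_*)=x$ for some $\ze_* \in Z$ and some even $m$. To get $m$ odd, start from a point of $f^{-1}(x)$ instead.

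The function $H$ is non-constant and either holomorphic or antiholomorphic. Thus $\ze_*$ is an isolated zero of $H-x$, of non-zero index. By Proposition \ref{transv} the same holds for $H\circ L-x$ at $\tau_*=L^{-1}\ze_*$.
\end{proof}

\section{Hyperbolic sets and the return map} \label{returns}

We use Corollary \ref{hit} twice. First we send the critical value into a hyperbolic set, which transfers the dimension of that set to the parameter plane.

\begin{Prop} \label{transfer}
In every neighborhood $U$ of $c_0$, the Misiurewicz parameters have Hausdorff dimension at least $\hypdim(g)$.
\end{Prop}

\begin{proof}
Let $X$ be a non-empty hyperbolic set for $g$, so that $X \subset J$, and let $0<\theta<1$. By compactness there is $x_* \in X$ with $\HD(X \cap B(x_*,\eta))=\HD(X)$ for all $\eta>0$. Apply Lemma \ref{motion} on a large disk with $e=g_c-g$, and write $h_c$ for $h_e$. After shrinking $U$ we have, for $c,c' \in U$ and $x,x' \in X$,
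\begin{equation} \label{hc}
|h_c(x)-h_{c'}(x)| \leq C|c-c'|, \qquad |x-x'| \leq C|h_c(x)-h_c(x')|^\theta .
\end{equation}

Take $m$ and $\tau_*$ from Corollary \ref{hit} for the point $x_*$. Choose a closed disk $\Delta \subset L^{-1}(Z)$ about $\tau_*$ containing no other zero of $H(L\tau)-x_*$. Choose $\eta>0$ with $|H(L\tau)-x_*| \geq 3\eta$ on $\partial\Delta$. Now fix $j$ so large that $c_0+r_j\Delta \subset U$ and, for $\tau \in \Delta$ and $c=c_0+r_j\tau$,
\[
|H_j(\tau,0)-H(L\tau)|<\eta, \qquad \sup_{x \in X}|h_c(x)-x|<\eta .
\]

Let $x \in X'=X \cap B(x_*,\eta)$. The continuous function $\tau \mapsto H_j(\tau,0)-h_c(x)$ differs from $H(L\tau)-x_*$ by less than $3\eta$. So it has the same non-zero winding number on $\partial\Delta$, and it vanishes somewhere in $\Delta$. Writing $v(c)=f_c^{n_j+m}(c)$, we can therefore pick $c(x) \in c_0+r_j\Delta$ with
\[
v(c(x))=h_{c(x)}(x).
\]

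The parameter $c=c(x)$ is Misiurewicz. Indeed, its orbit enters the set $h_c(X) \cup f_c(h_c(X))$, which is hyperbolic for $f_c$. The orbit does not meet $0$ on the way, for then $0$ would be periodic and would belong to this hyperbolic set.

The function $v$ is Lipschitz on $c_0+r_j\Delta$. For $c=c(x)$ and $c'=c(x')$, the first inequality in (\ref{hc}) gives
\[
|h_c(x)-h_c(x')| \leq |v(c)-v(c')|+|h_{c'}(x')-h_c(x')| \leq C'|c-c'| .
\]
By the second, $|x-x'| \leq C''|c(x)-c(x')|^\theta$. Thus $c(x) \mapsto x$ is a well defined $\theta$-H\"older map onto $X'$, and
\[
\HD\{c(x) : x \in X'\} \geq \theta\HD(X')=\theta\HD(X).
\]
Since $\theta$ and $X$ were arbitrary, the proposition is proved.
\end{proof}

The hyperbolic dimension of $g$ itself may be far from two. To raise it, we send the critical value back to the critical point. If the return time is even, the return map is holomorphic, and after rescaling it is close to a member of the family $P_\la$.

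\begin{Prop} \label{large}
For every $\vep>0$, the parameter $c_0$ is a limit of Misiurewicz parameters $c$ with $\hypdim(g_c)>2-\vep$.
\end{Prop}

\begin{proof}
We begin with the model. Take $\la_*$ from Theorem \ref{shi}, and $N$ such that $q_*=P_{\la_*}^N(0)$ is a repelling periodic point, of period $\ell$ say. Let $V$ be an open disk about $0$ containing the filled Julia set of $P_{\la_*}$. Suppose that $\la$ is close to $\la_*$ and that $e$ is holomorphic on $V$ with $\|e\|$ small. Then:
\begin{itemize}
\item $P_\la+e$ has a hyperbolic set of dimension greater than $2-\vep$, by Lemma \ref{motion};
\item $q_*$ continues to a repelling periodic point $q(\la,e)$ of $P_\la+e$;
\item the function $E(\la,e)=(P_\la+e)^N(0)-q(\la,e)$ is defined and continuous.
\end{itemize}
The holomorphic function $E(\la,0)$ vanishes at $\la_*$. It does not vanish identically, because $P_\la^{N+\ell}(0)$ and $P_\la^N(0)$ are polynomials in $\la$ of different degrees. So we can choose a closed disk $\Delta'$ about $\la_*$, and then $\eta>0$, such that the three properties hold for $\la \in \Delta'$ and $\|e\| \leq \eta$, and
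\begin{equation} \label{rouche}
|E(\la,e)-E(\la,0)|<|E(\la,0)| \qquad \text{for } \la \in \partial\Delta',\ \|e\| \leq \eta .
\end{equation}

Next we rescale the return map. Apply Corollary \ref{hit} to $x=0$, with $m$ odd. Then $H$ is antiholomorphic. Put
\[
b=\frac{\partial H}{\partial\bar\ze}(L\tau_*).
\]
The orbit of $F(L\tau_*)$ does not meet $0$ before time $m$, since $0$ is not periodic. As $F'(L\tau_*) \neq 0$, this gives $b \neq 0$. The maps $H_j$ in (\ref{H}) are antiholomorphic in $\ze$ and converge uniformly near $(\tau_*,0)$. By Cauchy's estimates,
\[
H_j(\tau,\ze)=H_j(\tau,0)+b_j(\tau)\bar\ze+O(|\ze|^2),
\]
where the error is uniform in $j$ and $b_j(\tau) \to (\partial H/\partial\bar\ze)(L\tau)$ uniformly for $\tau$ near $\tau_*$.

The number $p_j=n_j+m+1$ is even, and for $c=c_0+r_j\tau$ we have
\[
f_c^{p_j}(z)=H_j(\tau,\bar z^d/r_j).
\]
Choose $s_j \in \C$ with $s_j^{d-1}=r_j/b$, so that $s_j \to 0$. Substituting $z=s_jw$ gives
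\begin{equation} \label{renorm}
\frac{f_c^{p_j}(s_jw)}{s_j}=w^d+\frac{H_j(\tau,0)}{s_j}+e_{j,\tau}(w),
\end{equation}
where, uniformly for $w \in V$,
\[
e_{j,\tau}(w)=\Bigl(\frac{b_j(\tau)}{b}-1\Bigr)w^d+O(|s_j|).
\]
The function $e_{j,\tau}$ is holomorphic and depends continuously on $\tau$. Fix a closed disk $\Delta \subset L^{-1}(Z)$ about $\tau_*$, so small that $\tau_*$ is the only zero of $H\circ L$ in $\Delta$ and $\|e_{j,\tau}\| \leq \eta$ for all $\tau \in \Delta$ and all large $j$.

It remains to choose the parameter. On $\Delta\times\Delta'$ consider
\begin{align*}
\Psi(\tau,\la)&=\bigl(H(L\tau),\ E(\la,0)\bigr), \\
\Psi_j(\tau,\la)&=\bigl(H_j(\tau,0)-s_j\la,\ E(\la,e_{j,\tau})\bigr).
\end{align*}
The Brouwer degree of $\Psi$ at the origin is a product of two non-zero winding numbers. For large $j$, the linear homotopy from $\Psi$ to $\Psi_j$ has no zero on the boundary of $\Delta\times\Delta'$. Indeed, if $\tau \in \partial\Delta$ then the first coordinate stays away from zero by uniform convergence, and if $\la \in \partial\Delta'$ then the second does so by (\ref{rouche}). Hence $\Psi_j$ has a zero $(\tau_j,\la_j)$.

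Put $c_j=c_0+r_j\tau_j$, so that $c_j \to c_0$. By (\ref{renorm}), the restriction of $f_{c_j}^{p_j}$ to $s_jV$ is linearly conjugate to $P_{\la_j}+e_{j,\tau_j}$. Since $E(\la_j,e_{j,\tau_j})=0$, the point $0$ falls on a repelling cycle of $f_{c_j}$. In particular $0$ is not periodic, and $c_j$ is Misiurewicz.

Finally, $f_{c_j}^{p_j}=g_{c_j}^{p_j/2}$ has a hyperbolic set $Y$ with $\HD(Y)>2-\vep$. The union of the sets $g_{c_j}^i(Y)$ for $0 \leq i<p_j/2$ is then hyperbolic for $g_{c_j}$.
\end{proof}

\section{Conclusion and proof of Theorem \ref{local}}

We start with (i). The open set $F(Z)$ is not contained in $K$, since $K$ has empty interior. As $L$ is invertible, there is a closed disk $\Delta=\overline{B(\tau_*,\rho)}$, with $\rho>0$, such that $L(\Delta) \subset Z$ and $F(L(\Delta)) \cap K=\emptyset$. The set of pairs $(c,z)$ with $z \notin K_c$ is open. So by Proposition \ref{similar}, for all large $j$,
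\[
f_c^{n_j}(c) \notin K_c \qquad \text{for every } c \in c_0+r_j\Delta .
\]
Thus the disk $c_0+r_j\Delta$ is disjoint from $\MM_d$. It lies in the closed disk of radius $(|\tau_*|+\rho)r_j$ about $c_0$. Since $r_j \to 0$, the lower density of $\MM_d$ at $c_0$ is at most
\[
1-\frac{\rho^2}{(|\tau_*|+\rho)^2}<1 .
\]

Part (ii) is Proposition \ref{large}.

For (iii), let $\vep>0$ and use (ii) to find a Misiurewicz parameter $c_1$ in the interior of $U$ with $\hypdim(g_{c_1})>2-\vep$. This parameter is Collet--Eckmann, so Proposition \ref{transfer} applies with $c_1$ in place of $c_0$. It shows that the Misiurewicz parameters in $U$ have dimension greater than $2-\vep$. Letting $\vep \to 0$ proves (iii), and with it Theorems \ref{local} and \ref{main}.

\end{document}
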